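# The Koszul threshold for weighted points on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_w$ be the ring of invariants of $n$ points on $\mathbb P^1$ with weights $w$. Hering and Howard proved that $R_w$ has a squarefree quadratic Gröbner basis when all weights are even, and asked about Koszulness for $w=1^n$. We show that $R_{1^n}$ is not Koszul for any even $n\ge 6$. We extend the Gröbner basis theorem to all weights with $|w|\ge 2n-4$. In characteristic zero, we decide Koszulness for every $w$ in which the weights equal to $1$ do not carry exactly half of the total weight.

## 1. Introduction

Let $\Bbbk$ be a field and $w=(w_1,\dots,w_n)$ a vector of positive integers. Put $Y=(\mathbb P^1)^n$, $L=\mathcal O(w)$, $G=\mathrm{SL}_2$, and
$$R=R_w=\bigoplus_{d\ge0}H^0(Y,L^d)^G .$$
If $|w|=\sum w_i$ is odd, then $R_w=R_{2w}$ up to regrading. **We therefore assume $|w|=2m$.** The space $R_d$ is spanned by products of brackets $[ij]=x_iy_j-x_jy_i$ over the edges of multigraphs with degree sequence $dw$. The ring $R$ is generated by $R_1$ ([Ke], [HMSV1, Theorem 2.3]). It is *Koszul* if $\operatorname{Tor}_q^R(\Bbbk,\Bbbk)$ is concentrated in degree $q$ for all $q$.

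### Previous results

- Howard, Millson, Snowden and Vakil [HMSV2] proved that the relations are generated by quadrics if $w\neq1^6$ and the characteristic is $0$ or greater than $11$.
- Hering and Howard [HH] proved that if all $w_i$ are even, the relations have a squarefree quadratic Gröbner basis, so $R_w$ is Koszul. Manon [M2] extended this to algebras of conformal blocks, again for even weights. For general weights, he bounded the relations of suitable toric degenerations by degree three [M1].
- Hering and Howard also showed that $R_{1^8}$ is not Koszul. They left $1^{10}$ open and suggested that $R_{1^n}$ might be Koszul for large $n$.

I know of no stronger results on Koszulness of these rings.

### New results

Let $a$ be the number of indices with $w_i=1$.

**Theorem A.** *If $a>m$ and $n\ge m+3$, then $R_w$ is not Koszul over any field. More precisely, $\operatorname{Tor}^{R}_{m-1}(\Bbbk,\Bbbk)_j\ne0$ for some $j\ge m$.*

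**Theorem B.** *If $n\le m+2$, that is, $|w|\ge 2n-4$, then over any field the ideal of relations of $R_w$ has a Gröbner basis with squarefree quadratic leading terms. In particular, $R_w$ is Koszul.*

**Theorem C.** *Suppose $\operatorname{char}\Bbbk=0$. If $a<m$, or if $a=m$ and no weight equals $2$, then $R_w$ is Koszul.*

Theorem B contains the theorem of Hering and Howard. It applies, for example, to every $w$ with at most four entries equal to $1$. Together with Theorem A, it answers their question.

**Corollary.** *Over any field, the ring of $n$ points of equal weight $c$ fails to be Koszul exactly when $c=1$ and $n\ge6$ is even. In every other case it has a squarefree quadratic Gröbner basis.*

In characteristic zero, the only weights left undecided have $a=m$, $n\ge m+3$, and some weight equal to $2$. The smallest is $(2,2,2,1^6)$.

Field extension does not affect the statements, so we take $\Bbbk$ algebraically closed in the geometric arguments.

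## 2. Linear subspaces

Write $w_I=\sum_{i\in I}w_i$, and write $I+i$ and $I-i$ for adding and removing an index. Call $I$ *short* if $w_I<m$. Call $J$ *tight* if $w_J=m+1$. **Whenever $J$ is tight, $I$ denotes its complement**, so $w_I=m-1$. For a graded $R$-module $N$, put $T_q(N)=\operatorname{Tor}^R_q(N,\Bbbk)$.

Let $J$ be tight. Substitute $(x_i,y_i)=(1,0)$ for $i\in I$ and $y_j=1$ for $j\in J$. A graph of degree $dw$ with no edge inside $I$ has exactly $d$ edges inside $J$. We obtain a graded homomorphism
$$R\longrightarrow \bar R_J:=\Bbbk[x_j-x_{j'}:j,j'\in J]$$
to a polynomial ring in $|J|-1$ variables. It is surjective, since an edge inside $J$ can be completed to a graph of degree $w$ using edges between $I$ and $J$.

**Lemma 2.1.** *There is a graded injection $T_q(\bar R_J)\to T_q(\Bbbk)$.*

*Proof.* If $x\in R_1$ is a nonzerodivisor on $N$, then $T_q(N)\to T_q(N/xN)$ is injective, because $x$ acts by zero on Tor. Apply this successively to lifts of the variables of $\bar R_J$. ∎

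## 3. Proof of Theorem A

Choose a set $J$ of $m+1$ indices of weight $1$. Its complement has $|I|\ge2$. Put $r=m-1\ge2$ and $c=|I|-1\ge1$.

Let $\mathfrak p=\ker(R\to\bar R_J)$. It defines a linear space $P\cong\mathbb P^r$ in $X=\operatorname{Proj}R$, with ideal sheaf $\mathcal I$. For $j\in J$, let $z_j\in P$ be the point where all $x_{j'}$ with $j'\ne j$ are equal. These points form a set $\Sigma$ of size $r+2$. Hence
$$H^1(P,\mathcal I_\Sigma(1))\ne0. \tag{3.1}$$

**Lemma 3.1.** *The variety $X$ is smooth along $P\setminus\Sigma$, and the conormal bundle there is $\mathcal O(1)^{\oplus c}$. The resulting map $\mathcal I/\mathcal I^2\to\mathcal O_P(1)^{\oplus c}$ has image in $\mathcal I_\Sigma(1)^{\oplus c}$.*

*Proof.* Fix $i_0\in I$ and $j_0\in J$. Consider the open set of configurations in which $p_{i_0}\ne p_j$ for $j\in J$, $p_{j_0}\ne p_i$ for $i\in I$, and the points indexed by $J$ are not all equal. Normalize them to
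$$p_i=(1:t_i),\qquad p_j=(x_j:1),\qquad t_{i_0}=x_{j_0}=0 .$$
The quotient of this open set by $\mathrm{PGL}_2$ is
$$\{(x,t):x\ne0\}\big/\big((x,t)\sim(\lambda x,\lambda^{-1}t)\big).$$
This is the total space of $\mathcal O_P(-1)^{\oplus c}$.

On the zero section away from $\Sigma$, every cluster of equal points has weight at most $m-1$. These configurations are stable [GIT, Chapter 3]. Since $X$ contains the geometric quotient of the stable locus as an open set, it agrees with this total space near $P\setminus\Sigma$. This proves the first assertion.

As $r\ge2$, the double dual of $\mathcal I/\mathcal I^2$ on $P$ is $\mathcal O_P(1)^{\oplus c}$. The map to the double dual sends $f\in\mathfrak p_d$ to
$$\big(\partial f/\partial t_i\,|_{t=0}\big)_{i\in I-i_0}.$$
Each component is a form of degree $d+1$ in $x$. It has degree at most $d$ in each $x_j$, because $w_j=1$. It therefore vanishes at the coordinate points $z_j$, $j\ne j_0$. The map to the double dual does not depend on $j_0$, so it also vanishes at $z_{j_0}$. ∎

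We finish with a hypercohomology argument of the kind used in [GLP]. Sheafify the minimal free resolution of $\mathfrak p$ and restrict it to $P$. This gives a complex $K_\bullet$ with homology sheaves
$$\mathcal H_j=\mathcal Tor_j^{\mathcal O_X}(\mathcal I,\mathcal O_P).$$

Away from $\Sigma$, the sheaf $\mathcal H_j$ is the $(j+1)$-st exterior power of the conormal bundle. Thus $\mathcal H_j$ maps to its double dual, a sum of copies of $\mathcal O_P(j+1)$, with kernel and cokernel of finite length. It follows that $H^p(\mathcal H_j)=0$ for $p\ge2$. The hypercohomology spectral sequence gives
$$\mathbb H^1(P,K_\bullet)=H^1(P,\mathcal I/\mathcal I^2).$$
The map $\mathcal I/\mathcal I^2\to\mathcal I_\Sigma(1)^{\oplus c}$ has kernel and cokernel of finite length, so it is surjective on $H^1$. By (3.1), $\mathbb H^1(P,K_\bullet)\ne0$.

Consequently $H^{j+1}(P,K_j)\ne0$ for some $j\ge0$. Each $K_j$ is a sum of line bundles on $\mathbb P^r$. Hence $j=r-1$, and $K_{r-1}$ has a summand $\mathcal O(-d)$ with $d\ge r+1$. Therefore
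$$T_r(\bar R_J)_d=T_{r-1}(\mathfrak p)_d\ne0 .$$
Lemma 2.1 completes the proof. ∎

## 4. Proof of Theorem B

We use the following degeneration, valid over any field ([SS], [HMSV2, §3]). Choose a trivalent tree whose leaves carry the weights $w_i$; extra leaves of weight zero are allowed. Then $R_w$ has a filtration whose associated graded ring is a semigroup algebra. The elements of degree $d$ in the semigroup are the nonnegative integer labelings of the edges such that:

- the edge at leaf $i$ has label $dw_i$;
- the three labels at each internal vertex have even sum and satisfy the triangle inequalities.

If this semigroup is generated in degree one, its toric ideal is an initial ideal of the ideal of $R_w$ with respect to a weight vector. It then suffices to find a squarefree quadratic initial ideal of the toric ideal.

### Good polytopes

Call a polytope $P$ *good* for a collection of integral affine functions if:

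1. every lattice point of $dP$ is a sum of $d$ lattice points of $P$;
2. for some term order, the initial ideal of its toric ideal is generated by squarefree quadratic monomials;
3. for this order, $|\phi(x)-\phi(y)|\le1$ whenever $X_xX_y$ is a standard monomial and $\phi$ is in the collection.

These conditions hold if $P$ has a regular unimodular flag triangulation along whose edges each $\phi$ changes by at most one [St, Chapter 8]. The next lemma is a form of the fiber product constructions of Sullivant [Su] and Manon [M2].

**Lemma 4.1.** *Let $P,P'$ be good for collections $\Phi,\Phi'$, and let $\phi\in\Phi$, $\phi'\in\Phi'$. Then $\{(x,x')\in P\times P':\phi(x)=\phi'(x')\}$ is good for $\Phi\cup\Phi'$.*

*Proof.* The values of $\phi$ on the factors of a standard monomial differ by at most one. Their multiset is thus determined by their number and sum. Given a lattice point in a dilate of the fiber product, we can therefore pair the factors of the standard monomials of its two projections. This proves (1).

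Order the variables $X_{(x,x')}$ lexicographically. Compare monomials first by their projections to $P$, then by their projections to $P'$, and then lexicographically. The least monomial representing a given point has standard projections, paired monotonically within each level of $\phi$. These properties determine it.

Any other monomial has two factors that either have a nonstandard projection or are paired in the wrong order. It therefore has a nonstandard quadratic divisor. Squares are standard, and (3) is inherited from the projections. ∎

**Lemma 4.2.** *For integers $0\le\alpha\le\beta$, let*
$$\Pi=\{(u,u',z):|u-u'|\le z\le u+u',\ \ \alpha\le z\le\beta,\ \ 0\le u,u'\le m\}.$$
*If $\alpha\ge1$, then $\Pi$ is good for $u,u',z$. If $\alpha=0$ and $\beta\ge2$, it is good for $u,u'$.*

*Proof.* Following [M1], intersect the cone of triangle inequalities with a unit lattice cube whose lowest corner $(c_1,c_2,c_3)$ is nonnegative and nonzero. Put $\sigma_i=c_j+c_k-c_i$, where $\{i,j,k\}=\{1,2,3\}$. The $i$-th inequality is redundant on the cube if $\sigma_i\ge1$. Also $\sigma_i+\sigma_j=2c_k\ge0$.

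If some $\sigma_i<0$, the intersection is empty, a point, or a unimodular simplex.

Otherwise, translate the cube to $[0,1]^3$. The intersection is obtained by cutting off the $i$-th unit vector for each $i$ with $\sigma_i=0$. There are at most two such $i$. The height function
$$\omega=(u-u')^2+(u-z)^2+(u'-z)^2$$
triangulates this intersection as the join of the diagonal $[000,111]$ with the cycle
$$100,\ 110,\ 010,\ 011,\ 001,\ 101,$$
from which the removed vertices are omitted. Indeed, up to an affine function, $\omega$ is $0$ at the ends of the diagonal and $2$ on the cycle. Its lower envelope is twice the gauge function of the polygon obtained by projecting along the diagonal. The tetrahedra are unimodular. The cycle has length at least four, so the triangulation is flag.

For $\alpha\ge1$, subdivide $\Pi$ successively by the heights $u^2+u'^2$, $z^2$, and $\omega$. The first two cut it into the cube cells just described, or their faces. The result is regular and unimodular. A set of pairwise adjacent vertices lies in one cube, so the triangulation is flag.

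For $\alpha=0$, insert after $u^2+u'^2$ the height equal to $-1$ at the origin and $0$ elsewhere. This affects only the cell over $(u,u')\in[0,1]^2$. As $\beta\ge2$, that cell has the six lattice points
$$000,\ 101,\ 011,\ 110,\ 111,\ 112.$$
It is triangulated as the join of $[000,111]$ with the four-cycle $110,101,112,011$. This is unimodular and flag. Every set of pairwise adjacent vertices lies in this cell or in one of the other cube cells, which proves the claim. ∎

### Choosing the tree

Put $b=\sum_{w_i\ge2}(w_i-2)$. Since $|w|=2n+b-a$, we have $a\equiv b\pmod 2$ and, by hypothesis, $a\le b+4$. We partition the weights into blocks of three kinds:

- at most two pairs $(1,1)$;
- pairs of odd weights, both at least $3$;
- chains $(c,1^k)$, with $0\le k\le c-2$ and $k\equiv c\pmod2$.

To do so, first remove at most two pairs $(1,1)$, leaving at most $b$ ones. Give a single one to as many odd weights $c\ge3$ as possible. If odd weights remain, their number is even, and we pair them. If ones remain, distribute them two at a time subject to $k\le c-2$.

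Order the blocks $B_1,\dots,B_r$ with any pairs $(1,1)$ at the ends. Attach them in this order to a path joining two extra leaves of weight zero. In a pair, the two leaves meet at a vertex. In a chain, start with the leaf $c$ and attach the ones successively.

All edges of the path, and the edges attaching the blocks, have even labels. Denote these labels by $2u_0,\dots,2u_r$ and $2z_1,\dots,2z_r$, where $u_0=u_r=0$. We describe the polytopes in degree one; degree $d$ corresponds to their $d$-th dilates.

A pair $(c,c')$ contributes the lattice interval $|c-c'|/2\le z\le(c+c')/2$.

In a chain, let the successive labels be $\xi_0=c,\xi_1,\dots,\xi_k=2z$, and put $\eta_j=(\xi_j-c+j)/2$. The parity conditions say that the $\eta_j$ are integers. The inequalities reduce to
$$\eta_0=0,\qquad 0\le\eta_j-\eta_{j-1}\le1,$$
because these imply $\xi_j\ge2$. This polytope is an iterated fiber product of the polytopes
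$$\{0\le\eta_{j-1}\le j-1,\ \ 0\le\eta_j-\eta_{j-1}\le1\}.$$
Each is a unit segment or is cut by the grid lines into a strip of unimodular triangles. By Lemma 4.1, the chain polytope is good for $z=\eta_k+(c-k)/2$. Note that $z\ge1$ on it.

The end vertices of the path impose $u_1=z_1$ and $u_{r-1}=z_r$. Every other vertex contributes a polytope from Lemma 4.2. For a chain, $\alpha\ge1$, so we can attach the chain polytope along $z$. For a pair, $\beta\ge3$, and nothing further is attached along $z$. Repeated use of Lemma 4.1 shows that the whole polytope is good. ∎

## 5. Modules of covariants

From now on $\operatorname{char}\Bbbk=0$, so taking invariants is exact. In this section $n\ge4$.

Let $\epsilon_i$ be the unit vectors of $\mathbb Z^n$ and $1_S=\sum_{i\in S}\epsilon_i$. Let $V_k$ be the space of binary forms of degree $k$ in auxiliary variables $x_*,y_*$. We consider bundles
$$F=\mathcal O(v)\otimes V_k,\qquad |v|+k\text{ even},$$
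and call $F$ *nonnegative* if $v\ge0$. Put
$$\Gamma(F)=H^0(Y,F)^G,\qquad M(F)=\bigoplus_{d\ge0}\Gamma(F\otimes L^d),\qquad \Psi F=R\cdot\Gamma(F)\subseteq M(F).$$
The polarization $\partial_i=x_i\,\partial/\partial x_*+y_i\,\partial/\partial y_*$ gives an exact sequence
$$0\to\mathcal O(v-(k+2)\epsilon_i)\to\mathcal O(v-\epsilon_i)\otimes V_{k+1}\xrightarrow{\partial_i}\mathcal O(v)\otimes V_k\to0. \tag{5.1}$$
For $|S|\ge4$, define
$$E_{S,j}=\mathcal O(-1_S)\otimes V_j,\qquad E_S=E_{S,|S|-4},\qquad W_S(F)=\Gamma(F\otimes E_S).$$
Thus $\partial_i$ maps $E_{S+i}$ to $E_S$, and $W_{S+i}(F)$ to $W_S(F)$.

**Lemma 5.1.** *For nonnegative $F$, the module $\Psi F$ has a resolution $\mathcal E_\bullet(F)$, natural in $F$, with $\mathcal E_0=\Gamma(F)\otimes R$ and*
$$\mathcal E_p=\bigoplus_{|S|=p+3}\ \bigoplus_{j=p-1,\,p-3,\dots\ge0}\Gamma(F\otimes E_{S,j})\otimes M(E_{S,j})\qquad(p\ge1).$$
*For $|S|\ge5$, the differential on $W_S(F)\otimes M(E_S)$ is a nonzero scalar times $\sum_{i\in S}\pm\,\partial_i\otimes\partial_i$. Moreover, $\Psi$ preserves equivariant short exact sequences of nonnegative bundles.*

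*Proof.* Let $\mathbb P^3$ parametrize nonzero bilinear forms $g$ on $\Bbbk^2$, and set
$$Z=\{(p,p',g)\in Y\times Y\times\mathbb P^3: g(p_i,p_i')=0\text{ for all }i\}.$$
Its fibers over $\mathbb P^3$ are products of $n$ conics. So $Z$ is a complete intersection, flat over $\mathbb P^3$.

Twist its Koszul resolution by $F\boxtimes L^d\boxtimes\mathcal O(2c)$, with $c,d\ge0$. All degrees on the factors $\mathbb P^1$ are at least $-1$. The $s$-th term therefore has cohomology only in degree $0$ or, when $s\ge4$, in degree $3$. Hence
$$H^{>0}\big(Z,F\boxtimes L^d\boxtimes\mathcal O(2c)\big)=0. \tag{5.2}$$

Put $\Psi_c=\bigoplus_{d\ge0}H^0(Z,F\boxtimes L^d\boxtimes\mathcal O(2c))^{G\times G}$. Multiplication by $\det g$ gives inclusions $\Psi_0\subseteq\Psi_1\subseteq\cdots$. Their union consists of the invariant sections over $\det g\ne0$. The nondegenerate forms make up one orbit in $\mathbb P^3$. Over the symplectic form, the fiber is the diagonal of $Y\times Y$ and the stabilizer is $\{(\gamma,\pm\gamma)\}$. Thus $\bigcup_c\Psi_c=M(F)$.

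For $c=0$, the direct image of the Koszul complex on $Y\times Y$ is the Eagon–Northcott complex [We, §6.1]. Its terms are $\mathcal O$ and
$$\bigoplus_{|S|=p+3}\big(\mathcal O(-1_S)\boxtimes\mathcal O(-1_S)\big)\otimes\operatorname{Sym}^{p-1}(V_1\boxtimes V_1).$$
After twisting by $F\boxtimes L^d$, these have no higher cohomology, so their invariant sections resolve $\Psi_0$. The Cauchy decomposition
$$\operatorname{Sym}^{p-1}(V_1\boxtimes V_1)=\bigoplus_{j=p-1,\,p-3,\dots}V_j\boxtimes V_j$$
gives the stated terms. In particular, $\Psi_0$ is generated by $\Gamma(F)$, so $\Psi_0=\Psi F$.

The top Cauchy summand is spanned by powers of rank-one forms. The differential contracts such a power with $p_i\otimes p_i'$, which gives the stated formula. Exactness of $\Psi$ follows from (5.2). ∎

We next describe $M(F)/\Psi F$. The *weight* of a monomial is its total $y$-degree minus its total $x$-degree. Its *support* is the set of $i\in\{1,\dots,n\}$ such that $y_i$ divides it. Let $\nabla=\sum y_i\,\partial/\partial x_i$. The auxiliary variables count in the weight and in $\nabla$.

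For $K\subseteq\{1,\dots,n\}$, let $N_K$ be the $R$-module of elements of weight $2$ killed by $\nabla$ in
$$\bigoplus_{d\ge0} H^0(Y,L^d)\big/(y_i:i\in K).$$
Set $x_i=1$ on $K$ and $y_j=1$ off $K$. Then $(N_K)_d$ becomes the space of translation-invariant forms in the $x_j$, $j\notin K$, of degree $d(m-w_K)-1$ and of degree at most $dw_j$ in $x_j$. Consequently:

- $N_K=0$ unless $K$ is short;
- $N_I\cong\bar R_J(-1)$ if $J$ is tight;
- the natural map $N_K\to N_{K+j}$ extracts the coefficient of $x_j^{dw_j}$.

With $\mu$ ranging over the monomials of $H^0(Y,F)$, define
$$\mathcal B(F)=\ker\Big(\nabla:\bigoplus_{\operatorname{wt}\mu=2}\mu\otimes N_{\operatorname{supp}\mu}\longrightarrow\bigoplus_{\operatorname{wt}\mu=4}\mu\otimes N_{\operatorname{supp}\mu}\Big).$$
Here $\nabla$ acts on $\mu$, and the second factor is restricted when the support grows. The maps $\partial_i$ act in the same way.

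Finally, put $\gamma_K(F)=(v_K+k-v_{K^c})/2$. A monomial supported in $K$ has weight at most $2\gamma_K(F)$. Equality holds only for
$$\mu_K(F)=y_*^k\prod_{i\in K}y_i^{v_i}\prod_{j\notin K}x_j^{v_j}.$$

**Lemma 5.2.** *For nonnegative $F$, there is a natural injection $\mathcal B(F)\to M(F)/\Psi F$. If $\gamma_K(F)\le1$ for all short $K$, it is an isomorphism, and*
$$M(F)/\Psi F=\bigoplus_{\operatorname{wt}\mu=2}\mu\otimes N_{\operatorname{supp}\mu}.$$

*Proof.* By (5.2), $\Psi_c/\Psi_{c-1}$ consists of the invariant sections over the quadric $\det g=0$. This quadric is homogeneous. Over its point $g=yy'$, the fiber of $Z$ is defined by $y_iy_i'=0$ for all $i$. Evaluation at this point identifies the invariant sections with the elements of
$$\bigoplus_d\big(H^0(Y,F)\otimes H^0(Y,L^d)\big)\big/(y_iy_i':1\le i\le n)$$
that have weight $2c$ and are killed by $\nabla$, in each set of variables separately.

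Expand in the monomials $\mu$ of the first factor. The coefficient of $\mu$ is taken modulo the $y_i'$ with $i\in\operatorname{supp}\mu$. For $c=1$ we obtain exactly $\mathcal B(F)$.

For every $c\ge1$, only monomials with short support can contribute. Under the additional hypothesis, these have weight at most $2$. Thus the quotients with $c\ge2$ vanish, as does the target in the definition of $\mathcal B(F)$. ∎

We record three applications. Let $\mathfrak m=R_{>0}$, and let $\mathfrak p_{ij}$ be the ideal of invariants divisible by $[ij]$. For $F=L$ and $F=\mathcal O(w-\epsilon_i-\epsilon_j)$, we have $\gamma_K\le0$ for all short $K$. Hence
$$\mathfrak m=(\Psi L)(-1),\qquad \mathfrak p_{ij}\cong\big(\Psi\mathcal O(w-\epsilon_i-\epsilon_j)\big)(-1). \tag{5.3}$$
For $\rho=(|S|+j)/2\ge2$, we have $\gamma_K(E_{S,j}\otimes L^e)=\rho-|S\cap K|-e(m-w_K)$. Therefore
$$\Psi F=M(F)\qquad\text{for }F=E_{S,j}\otimes L^{\rho}, \tag{5.4}$$
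$$M(F)/\Psi F=\bigoplus_{J\supseteq S\text{ tight}}\mu_I(F)\otimes N_I\qquad\text{for }F=E_{S,j}\otimes L^{\rho-1}. \tag{5.5}$$

**Lemma 5.3.** *Let $F=\mathcal O(v)\otimes V_k$ be nonnegative. If $K\cap S=\emptyset$ and $v_K\ge|S|-3$, then*
$$W_S(F)=\sum_{i\in K}\partial_iW_{S+i}(F).$$

*Proof.* On $\mathbb P^1\times Y$, with extra point $p_0$, take the Koszul complex of the brackets $[0i]$, $i\in K$. Twist it by $\mathcal O(2-|S|)\boxtimes F(-1_S)$. Its terms have cohomology only in degree one. Under $H^1(\mathbb P^1,\mathcal O(-j-2))\cong V_j$, multiplication by $[0i]$ becomes a nonzero multiple of $\partial_i$.

The cokernel in question is therefore the invariant part of $H^1$ of the twisting bundle on the locus where $p_i=p_0$ for all $i\in K$. This locus is a product of lines. The degree on its diagonal factor is $v_K+2-|S|\ge-1$, and the other degrees are also at least $-1$. So $H^1$ vanishes. ∎

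## 6. Proof of Theorem C

*Merging* two indices replaces their weights by their sum. The ring for the merged weights is $R/\mathfrak p_{ij}$. Merging preserves the hypothesis of Theorem C: it either lowers $a$, or joins two weights larger than $1$ and creates no weight $2$.

We prove by induction on $n$ that **$\Bbbk$ and all $R/\mathfrak p_{ij}$ have linear resolutions over $R$**. For $n\le3$, the rings involved are $\Bbbk$ or polynomial rings in one variable. Assume $n\ge4$, which forces $m\ge3$.

Let $\mathsf U$ be the set of *unit* indices, of weight $1$, and $\mathsf H$ the set of remaining, *heavy*, indices. Since $a\le m$, we have $w_{\mathsf H}\ge m$. Every tight set contains a heavy index and so has at most $m$ elements.

Call a nonnegative $F=\mathcal O(v)\otimes V_k$ *admissible* if $v$ vanishes at no heavy index and at no more than three unit indices. Call $S$ *critical for $F$* if $|S|\ge5$ and some tight $J\supseteq S$ has $v_I\le|S|-4$. Put
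$$F_S=E_S\otimes L^{|S|-3},\qquad D_q(F)=T_q(\Psi F)_{q+1},\qquad \Theta_q(F)=T_q(M(F))_{q+1}.$$

**Proposition 6.1.** *The following hold for every $t\ge0$.*

1. *For nonnegative $F$, the module $T_t(\Psi F)$ vanishes in degrees above $t+1$. The space $D_t(F)$ has a finite exhaustive filtration $0=D_t^0\subseteq D_t^1\subseteq\cdots$ with surjections*
$$\sigma:\bigoplus_{|S|=p+3}W_S(F)\otimes\Theta_{t-p}(F_S)\longrightarrow D_t^p(F)/D_t^{p-1}(F).$$
*The filtration and the surjections are natural in $F$.*
2. *If $F$ is admissible and $S$ is not critical for $F$, then $\sigma$ vanishes on the summand indexed by $S$.*
3. *If $v\ge w-\epsilon_i-\epsilon_j$ for some $i\ne j$, then $D_t(F)=0$.*

By (5.3), parts (1) and (3) complete the induction on $n$ and prove Theorem C.

*Proof.* Part (3) follows from (1) and (2). Indeed, such an $F$ is admissible and has $v_I\ge m-3$ for every tight $J$. As $|J|\le m$, it has no critical sets.

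We use induction on $t$. The case $t=0$ is immediate. Assume the proposition for all smaller values.

### Step 1. Proof of (1)

Say that $N$ is *$\rho$-regular through $\ell$* if $T_q(N)$ vanishes in degrees above $q+\rho$ for all $q\le\ell$.

By (5.3) and induction on $t$, the modules $\Bbbk$ and $R/\mathfrak p_{ij}$ are $0$-regular through $t$. So is every $\bar R_J$, by Lemma 2.1. So is every ring obtained by repeated merging, since by induction on $n$ it has a linear resolution over some $R/\mathfrak p_{ij}$.

Let $\rho=(|S|+j)/2$. By (5.5) and the inductive hypothesis (1), the module $M(E_{S,j}\otimes L^{\rho-1})$ is $1$-regular through $t-1$. Up to a shift, it is the truncation of $M(E_{S,j})$ in degrees at least $\rho-1$. The quotient by this truncation has finite length and lies in degrees at most $\rho-2$. It follows that $M(E_{S,j})$ is $\rho$-regular through $t-1$, and that
$$T_q(M(E_S))_{q+|S|-2}=\Theta_q(F_S)\qquad(q<t).$$

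Lemma 5.1 gives a spectral sequence
$$E^1_{p,q}=T_q(\mathcal E_p(F))\ \Longrightarrow\ T_{p+q}(\Psi F).$$
For $p\ge1$, the summands of $\mathcal E_p$ have $\rho\le p+1$, with equality only for $j=|S|-4$. This proves the degree bound in (1).

In internal degree $t+1$, the terms with $p+q<t$ vanish. The terms with $p+q=t$ are therefore permanent cycles, and they are exactly the sources of the maps $\sigma$. This proves (1).

We now fix an admissible $F=\mathcal O(v)\otimes V_k$ and prove (2). Let $s=|S|$ and $q=t-s+3<t$. For $|S'|=s+1$, the map $\sigma$ kills the boundaries
$$\sum_{j\in S'}\pm\,\partial_j\omega\otimes\partial_j\xi,\qquad \omega\in W_{S'}(F),\quad \xi\in T_q(M(E_{S'}))_{t+1}. \tag{6.1}$$
In particular, we may take $\xi$ from $\Theta_q(F'_{S'})$, where $F'_{S'}=E_{S'}\otimes L^{s-3}$. Also, (5.5) gives an exact sequence
$$D_q(F_S)\longrightarrow\Theta_q(F_S)\xrightarrow{\ \pi\ }\bigoplus_{J\supseteq S\text{ tight}}T_q(N_I)_{q+1}. \tag{6.2}$$

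### Step 2. Lifting classes

**Claim.** *Let $J\supseteq S$ be tight and $i\in I$. Suppose that $s\ge5$, or $i$ is heavy, or $|S\cap\mathsf U|\le1$. For each $\tau\in T_q(N_I)_{q+1}$ there is $\xi\in\Theta_q(F'_{S+i})$ with*
$$\pi\partial_i\xi=\tau,\qquad \pi\partial_j\xi=0\quad(j\in S).$$

Write $F'=F'_{S+i}$. Since $T_{q-1}(\Psi F')_{q+1}=0$, every class in $T_q(M(F')/\Psi F')_{q+1}$ lifts to $\Theta_q(F')$. It suffices to construct a suitable class using $\mathcal B(F')$. Let $\mu=\mu_I(F')$, which has weight $2$.

Suppose first that $s\ge5$ or $i$ is heavy. Then $\mu$ has support $I$. No proper superset of $I$ is short, so $\mu\otimes N_I\subseteq\mathcal B(F')$, and $\partial_j$ kills this submodule for $j\in S$. Moreover, $\partial_i\mu=(s-3)\mu_I(F_S)$. This proves the claim in these cases.

Now suppose that $s=4$, $w_i=1$, and $|S\cap\mathsf U|\le1$. The support of $\mu$ is $K=I-i$, with $w_K=m-2$. Choose $o\in J$ of least weight, taking the unit index of $S$ if there is one. Put
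$$N'=\ker(N_K\to N_{K+o}),\qquad \Lambda=(J\cap\mathsf U)\setminus\{o\}.$$
If $\Lambda=\emptyset$, put $\tilde\mu=\mu$. Otherwise $w_{J\cap\mathsf H}\le m-1$, so there is a heavy index $h\in K$. In that case put
$$\tilde\mu=\mu\Big(1-\sum_{\lambda\in\Lambda}\frac{x_hy_\lambda}{y_hx_\lambda}\Big).$$
Since $w_h\ge2$, the correction terms have supports $K+\lambda$.

In $\nabla\tilde\mu$, the terms with support $K+\lambda$ cancel. Every other term has support $K+o$ or a support that is not short. Thus $u\mapsto\tilde\mu\otimes u$ maps $N'$ into $\mathcal B(F')$. The same inspection of supports shows that $\partial_j$ kills its image for $j\in S$, while $\partial_i$ induces the natural map $N'\to N_I$.

This last map is surjective: for $j\in S\setminus\{o\}$, it sends $x_i-x_j$ to the generator. Its kernel $N''$ consists, in degree $d$, of the forms having degree less than $dw_i$ in $x_i$ and less than $dw_o$ in $x_o$.

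Let $R'$ be obtained from $R$ by merging all of $K$, and let $R''$ be obtained by also merging $i$ and $o$. In the same coordinates, $R'_d$ consists of the translation-invariant forms of degree $2d$ with degree at most $dw_j$ in each $x_j$. Multiplication by $x_i-x_o$ therefore identifies $N''$ with $\ker(R'\to R'')$. Both rings are $0$-regular through $t$, so $T_{q-1}(N'')_{q+1}=0$. Hence $T_q(N')_{q+1}\to T_q(N_I)_{q+1}$ is surjective, proving the claim.

### Step 3. Sets with $s\ge5$

Here $(s-3)w-1_S\ge w$. The inductive hypothesis (3) gives $D_q(F_S)=0$, so $\pi$ is injective for every set of size $s$.

Suppose $S$ is not critical. Step 2 and (6.1) show that $\sigma$ kills $\partial_iW_{S+i}(F)\otimes T_q(N_I)_{q+1}$ for each tight $J\supseteq S$ and each $i\in I$. Since $v_I\ge s-3$, Lemma 5.3 shows that the spaces $\partial_iW_{S+i}(F)$, $i\in I$, span $W_S(F)$. Thus $\sigma$ kills the summand indexed by $S$.

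### Step 4. Sets with $s=4$

Now $q=t-1$ and $F_S=\mathcal O(w-1_S)$. By Lemma 5.3,
$$\partial_i:W_{S+i}(F)\to W_S(F)\quad\text{is surjective whenever }i\notin S\text{ and }v_i\ge1. \tag{6.3}$$
Call a four-element set *plain* if it contains a heavy index and, in the case $a=m-1$, also a unit index.

**(a) If $S$ is plain, $\sigma$ kills the image of $W_S(F)\otimes D_q(F_S)$.**

Whenever $S$ contains a heavy index, $F_S$ is admissible. If $C$ is critical for $F_S$, witnessed by the tight set $J\supseteq C$, then
$$|C|\ge m+3-|S\cap I|\ge m-1. \tag{6.4}$$
By induction, $D_q^p(F_S)=0$ for $p<m-4$.

Now let $S$ be plain. If $|J|=m$, then $J$ consists of $m-1$ unit indices and an index of weight $2$. The hypothesis of Theorem C forces $a=m-1$. Hence $S\cap J$ contains a unit index. By (6.4), $C=J$. But $W_J(F_S)=0$, because $F_S\otimes E_J$ has degree $-1$ at that index.

In every other case, (6.4) forces $C=J$, $|J|=m-1$, and $S\cap J=\emptyset$. Therefore $D_q(F_S)$ is spanned by classes
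$$\sigma(\eta\otimes\tau)\in D_q^{m-4}(F_S),\qquad \eta\in W_J(F_S),$$
for tight sets $J$ of this kind.

Fix such a class, choose a heavy $h\in J$, and put $S'=S+h$. By (5.1), the kernel of $\partial_h:F'_{S'}\to F_S$ is the nonnegative line bundle $\mathcal O(w-1_S-2\epsilon_h)$. Its twist by $E_J$ has no $H^1$, so $\eta$ lifts to some $\eta'\in W_J(F'_{S'})$. Choose $\xi\in D_q^{m-4}(F'_{S'})$ representing $\sigma(\eta'\otimes\tau)$. By naturality, $\partial_h\xi$ is the given class.

For $j\in S$, the set $S'-j$ contains $h$, so $F_{S'-j}$ is admissible and $D_q^{m-5}(F_{S'-j})=0$. Since $S'-j$ meets $I$ in only three indices, (6.4) shows that $J$ is not critical for $F_{S'-j}$. Naturality now gives $\partial_j\xi=0$. As $v_h\ge1$, assertion (a) follows from (6.1) and (6.3).

**(b) If $S$ is plain, $\sigma$ kills its whole summand.**

Fix a tight $J\supseteq S$. We choose $i\in I$ as follows.

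- Suppose that $I\subseteq\mathsf U$, or that $a=m-1$ and $|S\cap\mathsf U|=1$. In the first case $J\supseteq\mathsf H$, so $J$ has at most one unit index. In both cases, therefore, $S$ has at least three heavy indices. In the first case $|I|=m-1\ge5$. In the second, $|J\cap\mathsf U|\le m-5$, so $|I\cap\mathsf U|\ge4$. By admissibility, we can choose a unit index $i\in I$ with $v_i\ge1$.
- Otherwise, choose a heavy index $i\in I$. Again $v_i\ge1$.

With either choice, Step 2 applies and every four-element subset of $S+i$ is plain. Given $\tau\in T_q(N_I)_{q+1}$, take the lift $\xi$ from Step 2. By (6.2) and (a), $\sigma$ kills all terms of (6.1) with $j\ne i$. By (6.3), it then kills $W_S(F)\otimes\partial_i\xi$.

As $J$ and $\tau$ vary, the classes $\partial_i\xi$ span $\Theta_q(F_S)$ modulo the image of $D_q(F_S)$. Together with (a), this proves (b).

**(c) If $S$ is not plain, $\sigma$ also kills its summand.**

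If $S\subseteq\mathsf U$, choose a heavy index $i$. Otherwise $S\subseteq\mathsf H$ and $a=m-1$. Then $m+1=w_{\mathsf H}\ge8$, so $a\ge6$, and we can choose a unit index $i$ with $v_i\ge1$. In both cases, all other four-element subsets of $S+i$ are plain. By (b), (6.1) and (6.3), it suffices to show that
$$\partial_i:T_q(M(E_{S+i}))_{q+2}\longrightarrow T_q(M(E_S))_{q+2} \tag{6.5}$$
is surjective.

Apply $\Psi$ to the exact sequence of nonnegative bundles
$$0\to A\to E_{S+i}\otimes L^2\to E_S\otimes L^2\to0,\qquad A=\mathcal O(2w-1_S-2\epsilon_i).$$
Since $2w-1_S-2\epsilon_i\ge w-\epsilon_i$, the inductive hypothesis (3) gives $D_{q-1}(A)=0$. Thus
$$T_q(\Psi(E_{S+i}\otimes L^2))_q\longrightarrow T_q(\Psi(E_S\otimes L^2))_q$$
is surjective. By (5.4), its target is $T_q(M(E_S)_{\ge2})_{q+2}$. This surjects onto $T_q(M(E_S))_{q+2}$, because $M(E_S)/M(E_S)_{\ge2}$ lies in degrees at most one and $\Bbbk$ is $0$-regular through $t$. Hence (6.5) is surjective.

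This proves (2), and with it Proposition 6.1 and Theorem C. ∎
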